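\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\br}{\mathbf R}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bs}{\mathbf S}
\newcommand{\be}{\mathbf E}
\newcommand{\bh}{\mathbf H}
\newcommand{\bv}{\mathbf V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\conv}{conv}
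\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Koszul algebras of covariants]{Koszul algebras of covariants and non-commutative resolutions of reductive quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex reductive group and let $X$ be a finite dimensional $G$-module. A finite set $F$ of simple $G$-modules, with direct sum $\bv_F$, defines the algebra of covariants $(\End\bv_F\otimes\bc[X])^G$. We prove that this algebra is Koszul whenever $F$ is cut out by a Weyl group invariant convex set which has a certain explicit polytope as a Minkowski summand. Thus every ring of invariants $\bc[X]^G$ is a corner of a Koszul algebra of finite global dimension, given by a finite part of the McKay quiver with quadratic relations, and the non-commutative resolutions of \v Spenko and Van den Bergh can always be chosen Koszul. Dually, the corresponding truncations of the category of modules over any quasi-reductive Lie superalgebra preserve all extension groups.
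\end{abstract}

\maketitle

\section*{Introduction}

Rings of invariants seldom have a manageable presentation. If a finite group $G$ acts linearly on a space $X$, there is a well-known remedy: one enlarges $\bc[X]^G$ to the algebra of covariants $(\End\bv\otimes\bc[X])^G$, where $\bv$ is the direct sum of all simple $G$-modules. This algebra is Morita equivalent to the skew group algebra. It is Koszul, has finite global dimension and is given by the McKay quiver with quadratic relations. For a reductive group of positive dimension the same construction still gives a Koszul algebra, but its quiver has infinitely many vertices. One would like to retain only finitely many of them without losing the Koszul property.

For the adjoint representation of a simple Lie algebra $\lie g$, this problem arose in the work of Chari and Greenstein on graded modules over current algebras \cite{CG,CG1}. They found Koszul subalgebras $\bs^{\lie g}_\Psi$ of the algebra of covariants $\bs^{\lie g}$, attached to faces $\Psi$ of the convex hull of the roots, and showed that these are exhausted by finite dimensional Koszul algebras. Greenstein \cite{Gr} determined their quivers and relations in types $A$ and $C$, and Chari, Khare and Ridenour \cite{CKR} extended the construction to faces of other weight polytopes. The passage to a face is essential for the method. It makes the quiver directed, so that there are many finite convex subquivers, and a linear resolution can simply be restricted to them. The price is that all invariants of positive degree are lost. The quiver of $\bs^{\lie g}$ itself has no non-empty finite convex subquivers.

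A second line of work keeps all arrows. \v Spenko and Van den Bergh \cite{SVdB} proved that for every reductive $G$ and every $X$ there are finite sets $F$ of simple modules such that
$$
\bs(F)=(\End\bv_F\otimes\bc[X])^G
$$
has finite global dimension, and so is a non-commutative resolution of $X/\!/G$ in a suitable sense. The toric case was studied further in \cite{FMS}. Such resolutions need not be quadratic: the standard resolution of the conifold already has cubic relations. This is to be expected, since a path which leaves $F$ and comes back may give rise to generators, relations or syzygies of high degree.

In this paper we show that none of this happens if $F$ is convex and not too thin. More precisely, we attach to $(G,X)$ an explicit polytope and prove that $\bs(F)$ is Koszul for every $F$ cut out by an invariant convex set having that polytope as a Minkowski summand (Theorem~\ref{thm1}). There is no hypothesis on $G$ or on $X$. This gives a uniform first and second fundamental theorem for covariants, together with all higher syzygies. For $X=\lie g$ it says that the whole algebra $\bs^{\lie g}$, and not only its subalgebras $\bs^{\lie g}_\Psi$, is exhausted by Koszul algebras with finitely many vertices. The Koszul dual statement is an analogue, for all quasi-reductive Lie superalgebras, of Donkin's theorem on generalised Schur algebras \cite{Don} (Theorem~\ref{thm2}). To the best of our knowledge Theorem~\ref{thm1} is new even for tori. For them our polytope cannot, in general, be replaced by a smaller multiple of itself. For non-abelian groups we do not claim that it is optimal, and we do not compute the coefficients of the quadratic relations as was done in \cite{Gr}.

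The use of zonotopes together with Bott's theorem comes from \cite{SVdB}, and the description of weights by unit cubes is familiar from the theory of conic modules (cf.~\cite{FMS}). We also use the formula of Aramova, Herzog and Hibi for monomial ideals in exterior algebras \cite{AHH} and standard ideas from the homological theory of idempotent ideals \cite{APT}. The new step is to truncate on the exterior side, by a monomial ideal which is stable under a parabolic subgroup and whose syzygies are controlled by a nerve of convex sets.

We state the results in Section~\ref{MR}. In Section~\ref{CR} we translate the Koszul property of $\bs(F)$ into a statement about modules over an exterior algebra. Section~\ref{TO} contains the convexity argument and settles the case of tori. Theorem~\ref{thm1} is proved in Section~\ref{RG}, and Section~\ref{AP} is devoted to its consequences and to the proof of Theorem~\ref{thm2}.

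\section{Main results}\label{MR}

The ground field is $\bc$. We write $\bz_+$ and $\br_+$ for the sets of non-negative integers and reals, and $[n]=\{1,\dots,n\}$. Modules over algebraic groups are rational. The component of degree $k$ of a graded space $M$ is denoted by $M[k]$.

\subsection{}\label{not}
Let $G$ be a reductive algebraic group, not necessarily connected, with identity component $G^\circ$ and Lie algebra $\lie g$. Fix a maximal torus and a Borel subgroup $T\subset B\subset G^\circ$. Let $P$ be the character lattice of $T$ and let $P_\br=P\otimes_\bz\br$. The finite group $W=N_G(T)/T$ acts on $P_\br$. The roots of $B$ are declared positive. Let $\alpha_i$ and $h_i$, $i\in I$, be the simple roots and coroots, and let $\varpi_i$ be the elements of the real span of the roots such that $\varpi_i(h_j)=\delta_{ij}$. Put $\rho=\sum_i\varpi_i$ and let $P^+\subset P$ be the set of dominant weights.

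Let $V(\lambda)$, $\lambda\in\widehat G$, be the simple $G$-modules, $V(0)$ being the trivial one. If $G$ is connected we identify $\widehat G$ with $P^+$. A \emph{constituent} of a $G$-module $M$ is an element $\lambda\in\widehat G$ with $\Hom_G(V(\lambda),M)\ne0$.

\subsection{}\label{alg}
Fix a $G$-module $X$ of dimension $n$. For a finite set $F\subset\widehat G$ put
$$
\bv_F=\bigoplus_{\lambda\in F}V(\lambda),\qquad \bs(F)=(\End\bv_F\otimes\bc[X])^G .
$$
This algebra is graded by the degree of polynomials, and $\bs(F)[0]$ is spanned by the orthogonal idempotents $1_\lambda$, $\lambda\in F$. Recall that a $\bz_+$-graded algebra $A$ with $A[0]$ semisimple is \emph{Koszul} if $A[0]$ has a graded projective resolution whose $k$th term is generated in degree $k$.

Let $\Delta(F)$ be the quiver with vertex set $F$ in which the arrows $\lambda\leftarrow\mu$ form a basis of $\Hom_G(V(\mu),V(\lambda)\otimes X^*)$. It is a full subquiver of the McKay quiver of $X^*$. By complete reducibility, composition of arrows embeds the path algebra $\bc\Delta(F)$ into $(\End\bv_F\otimes T(X^*))^G$. Set
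$$
\mathfrak R(F)=\bc\Delta(F)[2]\cap(\End\bv_F\otimes\ext^2X^*)^G .
$$
This is the degree two part of the kernel of the natural homomorphism $\bc\Delta(F)\to\bs(F)$.

\subsection{}\label{adm}
Let $\beta_1,\dots,\beta_n\in P$ be the weights of $X$, repeated according to their multiplicities. Define
$$
d_i=\frac12\sum_{j=1}^n|\beta_j(h_i)|,\qquad \kappa=\sum_{i\in I}2d_i\varpi_i,
$$
and consider the $W$-invariant polytopes
$$
\Sigma=\Big\{\sum_{j=1}^nt_j\beta_j\,:\,0\le t_j\le1\Big\},\qquad \Pi=\conv(W\kappa).
$$
Both contain $0$, and $\Sigma$ is the convex hull of the weights of $\ext X$. Since $\sum_j\beta_j(h_i)=0$, we have
\begin{equation}\label{bound}
|\gamma(h_i)|\le d_i,\qquad \gamma\in\Sigma,\ i\in I.
\end{equation}

\begin{defn}
Let $C\subset P_\br$ be a compact convex $W$-invariant set. The \emph{admissible set} defined by $C$ is the finite set of all $\lambda\in\widehat G$ such that every weight of $V(\lambda)$ lies in $C+\Pi+\Sigma$.
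\end{defn}

Taking for $C$ a large invariant ball, we see that every finite subset of $\widehat G$ is contained in an admissible one. The following is our main result.

\begin{thm}\label{thm1}
Let $G$ be a reductive group, let $X$ be a $G$-module of dimension $n$ and let $F$ be the admissible set defined by $C$.
\begin{enumerate}[{\rm(i)}]
\item The algebra $\bs(F)$ is Koszul. In particular, it is the quotient of $\bc\Delta(F)$ by the ideal generated by $\mathfrak R(F)$.
\item The global dimension of $\bs(F)$ is at most $n$. It equals $n$ if $0\in C$.
\end{enumerate}
\end{thm}

For connected $G$ the terms of the minimal projective resolutions of the simple graded $\bs(F)$-modules are determined by the formula~\eqref{betti} below. For tori we also give a necessary and sufficient condition on an arbitrary finite set $F$ for $\bs(F)$ to be Koszul (Proposition~\ref{torus}).

\subsection{}\label{ncr}
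Following \cite{SVdB}, call $X$ \emph{generic} if the points with closed orbit and trivial stabiliser form a non-empty set whose complement has codimension at least two. For instance, by the Cox construction every normal affine toric variety with a fixed point is the quotient of a generic module by a diagonalisable group.

\begin{cor}
Let $R=\bc[X]^G$. There exist a Koszul $R$-algebra $A$ of global dimension $n$, finitely generated as an $R$-module, and an idempotent $e\in A[0]$ such that $eAe=R$ as graded algebras. If $X$ is generic, then $A=\End_R(R\oplus M)$ for a finitely generated reflexive $R$-module $M$, so that $A$ is a Koszul non-commutative resolution of $R$.
\end{cor}

\subsection{}\label{adj}
Suppose that $\lie g$ is simple, $G$ is connected and simply connected and $X=\lie g$. For $\lambda\in P^+$ let $\le\!\lambda$ be the set of all $\mu\in P^+$ such that $\lambda-\mu$ is a sum of positive roots. Up to passing to the opposite algebra, $\bs(\le\!\lambda)$ is the subalgebra $\bigoplus_{\mu,\nu\le\lambda}1_\mu\bs^{\lie g}1_\nu$ of the algebra $\bs^{\lie g}$ of \cite{CG1,Gr}.

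\begin{cor}
If $\lambda(h_i)\ge2d_i+2$ for all $i\in I$, then $\bs(\le\!\lambda)$ is Koszul of global dimension $\dim\lie g$. For $\lie g$ simply laced with Coxeter number $h$, the condition reads $\lambda(h_i)\ge4h-2$.
\end{cor}

\begin{rem}
By the derived Satake equivalence \cite{BF}, $\bs(\le\!\lambda)$ with doubled degrees is the equivariant $\Ext$-algebra of the simple spherical perverse sheaves on the Schubert variety labelled by $\lambda$ in the affine Grassmannian of the dual group.
\end{rem}

\subsection{}\label{filt}
Theorem~\ref{thm1} also applies to filtered algebras. Let $\bh(F)$ be one of the following.
\begin{enumerate}[(a)]
\item The algebra $(\End\bv_F\otimes A)^G$, where $A$ is a $\bz_+$-filtered algebra on which $G$ acts by filtered automorphisms and $\gr A\cong\bc[X]$ equivariantly. Weyl algebras and enveloping algebras are examples.
\item The algebra $\End_{(\lie a,G)}(U(\lie a)\otimes_{U(\lie g)}\bv_F)$, where $(\lie a,G)$ is a Harish-Chandra pair with $\dim\lie a<\infty$ and $X=(\lie a/\lie g)^*$. This includes the Hecke algebra of a real reductive group truncated to the set $F$ of $K$-types.
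\end{enumerate}

\begin{cor}
If $F$ is admissible, then $\bh(F)$ is the quotient of $\bc\Delta(F)$ by relations of degree two whose leading terms form a basis of $\mathfrak R(F)$. Its global dimension is at most $n$.
\end{cor}

\subsection{}\label{super}
Finally, let $\lie a=\lie g\oplus X$ be a Lie superalgebra with even part $\lie g$ and odd part $X$, whose bracket is $G$-equivariant and extends the action of $\lie g$ on $X$. Let $\cM$ be the category of finite dimensional $U(\lie a)$-modules with a compatible action of $G$, and let $\cM(F)$ be the Serre subcategory of modules all of whose constituents lie in $F$. We do not require modules to be $\bz/2\bz$-graded. To obtain supermodules, replace $G$ by $G\times\bz/2\bz$, the second factor acting on $\lie a$ by parity.

\begin{thm}\label{thm2}
Let $F$ be admissible.
\begin{enumerate}[{\rm(i)}]
\item For all $M,M'\in\cM(F)$ and $k\ge0$, the natural map $\Ext^k_{\cM(F)}(M,M')\to\Ext^k_{\cM}(M,M')$ is an isomorphism.
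\item The category $\cM(F)$ is equivalent to the category of finite dimensional modules over a finite dimensional filtered algebra. The associated graded algebra does not depend on the bracket $S^2X\to\lie g$, is Koszul, and has $\Ext$-algebra $\bs(F)$.
\end{enumerate}
\end{thm}

\section{A criterion for Koszulity}\label{CR}

In this section $F$ is an arbitrary finite subset of $\widehat G$.

\subsection{}\label{kos}
We need the following facts about a $\bz_+$-graded algebra $A$ with finite dimensional components and $A[0]$ semisimple (\cite[\S2]{BGS}, \cite[Chapters~1 and~2]{PP}). The algebra $\Ext_A^\bullet(A[0],A[0])$ carries an internal grading in addition to the homological one. Its diagonal subalgebra, where the two degrees agree, is quadratic, and for quadratic $A$ it is opposite to the quadratic dual of $A$. The algebra $A$ is Koszul if and only if its $\Ext$-algebra is diagonal. A Koszul algebra is quadratic, and a quadratic algebra is Koszul if and only if its quadratic dual is. Koszulity passes to the opposite algebra. Finally, the global dimension of a Koszul algebra is the top degree of its quadratic dual.

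\subsection{}\label{catE}
Let $E=\ext X$, regarded as a graded associative algebra, and let $\cE$ be the category of finite dimensional $G$-equivariant $E$-modules. Its simple objects are the $V(\lambda)$ with the zero action of $X$, and $P(\lambda)=E\otimes V(\lambda)$ is the projective cover of $V(\lambda)$.

Fix a basis $v_1,\dots,v_n$ of $X$ with $v_j$ of weight $\beta_j$. For an $E$-module $M$ we abbreviate $\Tor_k^E(\bc,M)$ to $\Tor_kM$. The Koszul resolution of $\bc$ shows that this is the homology of the complex
\begin{equation}\label{cartan}
\cdots\to S^2X\otimes M\to X\otimes M\to M,\qquad f\otimes u\mapsto\sum_j\frac{\partial f}{\partial v_j}\otimes v_ju .
\end{equation}
If $M\in\cE$, then the $k$th term of its minimal projective resolution is $E\otimes\Tor_kM$, and so
\begin{equation}\label{exttor}
\Ext^k_\cE(M,V(\mu))=\Hom_G(\Tor_kM,V(\mu)).
\end{equation}
Since $G$ is reductive and $\Ext_E^\bullet(\bc,\bc)=S(X^*)$, we have an isomorphism of algebras
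\begin{equation}\label{yoneda}
\Ext^\bullet_\cE(\bv_F,\bv_F)=\Ext^\bullet_E(\bv_F,\bv_F)^G\cong\bs(F).
\end{equation}
Under it, both the homological and the internal grading correspond to the grading of $\bs(F)$.

\subsection{}\label{trunc}
Let $\cE(F)\subset\cE$ be the Serre subcategory of modules all of whose constituents lie in $F$. For $M\in\cE$ let $N(M)$ be the submodule generated by the $G$-isotypic components of $M$ of types outside $F$. Then $M/N(M)$ is the largest quotient of $M$ in $\cE(F)$. For $\lambda\in F$ put
$$
N(\lambda)=N(P(\lambda)),\qquad \bar P(\lambda)=P(\lambda)/N(\lambda),\qquad
\be(F)=\End_\cE\Big(\bigoplus_{\lambda\in F}\bar P(\lambda)\Big)^{op}.
$$
The $\bar P(\lambda)$ are the indecomposable projective objects of $\cE(F)$. Hence $\cE(F)$ is the category of finite dimensional modules over the finite dimensional algebra $\be(F)$. This algebra is graded, lives in degrees $0,\dots,n$ and has $\be(F)[0]=\bc^F$.

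Moreover, $\be(F)$ is quadratic. Indeed, by complete reducibility $\bigoplus_{\lambda,\mu\in\widehat G}\Hom_G(V(\lambda),T(X)\otimes V(\mu))$ is a path algebra, and the kernel of its projection onto $\bigoplus_{\lambda,\mu}\Hom_\cE(P(\lambda),P(\mu))$ is generated in degree two. Up to taking the opposite, $\be(F)$ is the quotient of the latter algebra by the idempotents outside $F$.

\subsection{}\label{crit}
\begin{prop}
The following conditions are equivalent.
\begin{enumerate}[{\rm(a)}]
\item The algebra $\bs(F)$ is Koszul.
\item The maps $\Ext^k_{\cE(F)}(M,M')\to\Ext^k_\cE(M,M')$ are bijective for all $M,M'\in\cE(F)$ and $k\ge0$.
\item For all $\lambda\in F$ and $k\ge0$, the $G$-module $\Tor_kN(\lambda)$ has no constituent in $F$.
\end{enumerate}
If they hold, then $\be(F)$ is Koszul with $\Ext$-algebra $\bs(F)$, and the global dimension of $\bs(F)$ is the top degree of $\be(F)$.
\end{prop}

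\begin{proof}
Let $\lambda\in F$ and $M\in\cE(F)$. Since $\Hom_\cE(N(\lambda),M)=0$, the long exact sequence gives
$$
\Ext^{k+1}_\cE(\bar P(\lambda),M)\cong\Ext^k_\cE(N(\lambda),M),\qquad k\ge0 .
$$
By \eqref{exttor} and induction on the length of $M$, condition (c) holds if and only if all these groups vanish. This is clearly necessary for (b). It is also sufficient, because then a projective resolution in $\cE(F)$ is acyclic for $\Hom_\cE(-,M)$ and therefore computes $\Ext_\cE^\bullet(-,M)$.

By \eqref{yoneda} we have a homomorphism of bigraded algebras
$$
\iota:\Ext^\bullet_{\cE(F)}(\bv_F,\bv_F)\to\bs(F).
$$
If (b) holds, then $\iota$ is an isomorphism. Hence the $\Ext$-algebra of $\be(F)$ is diagonal, and (a) and the last assertion follow from \ref{kos}.

Conversely, assume (a) and let $A$ be the diagonal subalgebra of the source of $\iota$. As for any Serre subcategory, $\iota$ is bijective in degrees $0$ and $1$ and injective in degree $2$. Since $A$ and $\bs(F)$ are both quadratic, $\iota$ restricts to an isomorphism $A\to\bs(F)$. Thus $A$ is Koszul. Since $\be(F)$ is quadratic, it is Koszul too, and $A$ is its whole $\Ext$-algebra. So (b) holds for simple modules, and then for all modules by the five lemma.
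\end{proof}

\section{Monomial ideals and convex sets}\label{TO}

\subsection{}\label{mono}
For $A\subset[n]$ let $\boldsymbol e_A\in\{0,1\}^n$ be the characteristic vector of $A$, and let $v_A\in E$ be the product of the $v_j$, $j\in A$, in increasing order. For $\boldsymbol x\in\br^n$ write $\beta(\boldsymbol x)=\sum_jx_j\beta_j$, and put $\beta_A=\beta(\boldsymbol e_A)$. Given a subset $Z\subset P_\br$ and $\mu\in Z\cap P$, define a simplicial complex on $[n]$ by
$$
K(\mu,Z)=\{A\subset[n]\,:\,\mu+\beta_{A'}\in Z\text{ for all }A'\subset A\}.
$$
It contains the empty set, but need not contain all singletons. Let $J(\mu,Z)\subset E$ be the span of the $v_A$ with $A\notin K(\mu,Z)$. Equivalently, $J(\mu,Z)$ is the ideal generated by the weight spaces $E_\gamma$ with $\mu+\gamma\notin Z$. It is homogeneous for the $\bz^n$-grading of $E$ in which $v_A$ has degree $\boldsymbol e_A$.

For a complex $K$ on $[n]$ and $U\subset[n]$, put $K|_U=\{A\in K:A\subset U\}$. The next lemma is due to Aramova, Herzog and Hibi \cite{AHH}. We include its short proof.

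\begin{lem}
Let $K=K(\mu,Z)$, $J=J(\mu,Z)$ and $\boldsymbol m\in\bz_+^n$. The component of degree $\boldsymbol m$ of $\bigoplus_k\Tor_kJ$ is non-zero if and only if $\boldsymbol m\ne0$ and $K|_{\supp\boldsymbol m}$ has non-zero reduced cohomology over $\bc$.
\end{lem}

\begin{proof}
Since $J$ lies in the augmentation ideal, $\Tor_kJ\cong\Tor_{k+1}(E/J)$ for $k\ge0$. Also, $\Tor_0(E/J)=\bc$ is the component of degree $0$ of $\bigoplus_k\Tor_k(E/J)$. Let $\boldsymbol m\ne0$ and $U=\supp\boldsymbol m$. The component of degree $\boldsymbol m$ of the complex \eqref{cartan} for $E/J$ has the basis
$$
v^{(\boldsymbol m-\boldsymbol e_A)}\otimes v_A,\qquad A\in K|_U,
$$
where the first factor is a product of divided powers. In this basis the differential is $v_A\mapsto\sum_{j\in U}v_jv_A$. So we obtain the augmented cochain complex of $K|_U$.
\end{proof}

\subsection{}\label{torus}
If $G=T$, then $N(\mu)=J(\mu,F)\otimes\bc_\mu$, where $\bc_\mu$ is the one dimensional module of weight $\mu$. Proposition~\ref{crit} and Lemma~\ref{mono} therefore give a complete answer in this case.

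\begin{prop}
Let $G$ be a torus and let $F\subset P$ be finite. Then $\bs(F)$ is Koszul if and only if $K(\mu,F)|_{\supp\boldsymbol m}$ is acyclic over $\bc$ for all $\mu\in F$ and all non-zero $\boldsymbol m\in\bz_+^n$ with $\mu+\beta(\boldsymbol m)\in F$.\qed
\end{prop}

\subsection{}\label{nerve}
The following proposition is the source of all the Koszul algebras in this paper. Its conclusion concerns every $\boldsymbol m$, however large, although $K(\mu,Z)$ depends only on a bounded neighbourhood of~$\mu$.

\begin{prop}
Let $Y\subset P_\br$ be any convex set, let $Z=Y+\Sigma$ and let $\mu\in Z\cap P$. If $\boldsymbol m\in\bz_+^n$ is non-zero and $\mu+\beta(\boldsymbol m)\in Z$, then $K(\mu,Z)|_{\supp\boldsymbol m}$ is contractible. Consequently, $\mu+\gamma\notin Z$ for every weight $\gamma$ of $\bigoplus_k\Tor_kJ(\mu,Z)$.
\end{prop}

\begin{proof}
Put $K=K(\mu,Z)$ and $U=\supp\boldsymbol m$. Consider the convex sets
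$$
D=\{\boldsymbol x\in\br^n:\mu+\beta(\boldsymbol x)\in Y\},\qquad Q=[-1,0]^n,\qquad
Q_A=\{\boldsymbol x\in Q:x_j=0\text{ for all }j\in A\}.
$$
By the definition of $\Sigma$, for every $\boldsymbol l\in\bz^n$ we have
\begin{equation}\label{cube}
\mu+\beta(\boldsymbol l)\in Z\iff D\cap(\boldsymbol l+Q)\ne\emptyset .
\end{equation}
We claim that
\begin{equation}\label{face}
A\in K\iff D\cap Q_A\ne\emptyset .
\end{equation}
Since $Q_A\subset\boldsymbol e_{A'}+Q$ for all $A'\subset A$, the implication from right to left follows from \eqref{cube}. For the converse, consider two boxes which differ only in their $j$th factors, these being $[-1,0]$ and $[0,1]$. A convex set which meets both boxes also meets the box whose $j$th factor is $\{0\}$. If $A\in K$, then $D$ meets all the boxes $\boldsymbol e_{A'}+Q$ with $A'\subset A$. Applying this observation to the elements $j\in A$ one after another, we find that $D$ meets $Q_A$.

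By \eqref{cube} there is a point $\boldsymbol c\in D\cap(\boldsymbol m+Q)$. Replace $D$ by the convex hull of $\boldsymbol c$ and of one point from each $D\cap Q_A$, $A\in K$. Then $D$ is a polytope and \eqref{face} still holds. Thus $K|_U$ is the nerve of the family of polytopes $D\cap Q_{\{j\}}$, $j\in U$. By the nerve theorem \cite[\S10]{Bj}, it is homotopy equivalent to their union
$$
\Omega=\{\boldsymbol x\in D\cap Q:x_j=0\text{ for some }j\in U\}.
$$

Let $U'=\{j\in U:c_j>0\}$. We have $c_j=0$ for $j\in U\setminus U'$ and $-1\le c_j\le0$ for $j\notin U$. If $U'$ is empty, then $\boldsymbol c\in D\cap Q_U$ and $K|_U$ is a simplex. Otherwise, let $\Omega'\subset\Omega$ be the set of $\boldsymbol x\in D\cap Q$ with $x_j=0$ for some $j\in U'$. For $\boldsymbol x\in D\cap Q$ and $0\le t\le1$ put
$$
s(\boldsymbol x)=\min_{j\in U'}\frac{-x_j}{c_j-x_j},\qquad
\varphi_t(\boldsymbol x)=\boldsymbol x+t\,s(\boldsymbol x)(\boldsymbol c-\boldsymbol x).
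$$
The function $s$ is continuous with values in $[0,1)$. The homotopy $\varphi_t$ moves $\boldsymbol x$ towards $\boldsymbol c$ until one of the coordinates in $U'$ vanishes. It stays in $D\cap Q$ and fixes $\Omega'$ pointwise. It also preserves $\Omega$, since $c_j=0$ for $j\in U\setminus U'$. Hence $\Omega'$ is a deformation retract of both $\Omega$ and $D\cap Q$. The latter set is convex, and it is non-empty because $\emptyset\in K$. So $\Omega$ is contractible.

The last assertion now follows from Lemma~\ref{mono}.
\end{proof}

\subsection{}\label{sharp}
Propositions~\ref{torus} and~\ref{nerve} prove Theorem~\ref{thm1}(i) for tori, where $\Pi=\{0\}$. The size of $\Sigma$ is exactly what is needed in the following example.

\begin{ex}
Let $G=\bc^\times$ act on $X$ with $a$ weights equal to $1$ and $b$ weights equal to $-1$, where $a,b\ge1$. Let $F$ consist of $k\ge1$ consecutive integers. Then $\bs(F)$ is Koszul if and only if $k\ge a+b$.

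Indeed, if $k\ge a+b$, then $F$ is the set of integers in a closed interval of length $k$ with half-integral ends, and this interval has $\Sigma=[-b,a]$ as a summand. Suppose that $k<a+b$. Choose $\mu\in F$ with $p<a$ elements of $F$ above it and $q<b$ elements below it. Let $U$ consist of $p+1$ indices of weight $1$ and $q+1$ indices of weight $-1$. Then $K(\mu,F)|_U$ is the join of the boundaries of two simplices, that is, a sphere of dimension $p+q-1\ge-1$. Since $U$ is the support of some $\boldsymbol m$ with $\beta(\boldsymbol m)=0$, Proposition~\ref{torus} shows that $\bs(F)$ is not Koszul.

For $a=b=2$ the quotient is the conifold. Its usual crepant resolution corresponds to $k=2$, and the algebra becomes Koszul at $k=4$.
\end{ex}

\section{Reductive groups}\label{RG}

Let $F$ be the admissible set defined by $C$ and put $Z=C+\Pi+\Sigma$. We shall verify condition (c) of Proposition~\ref{crit}. Until \ref{disc} we assume that $G$ is connected, so that $F=Z\cap P^+$.

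\subsection{}\label{zminus}
The ideal $J(\mu,Z)$ has no reason to be stable under $B$. We therefore work with the unbounded convex set
$$
Z^-=Z-\sum_{i\in I}\br_+\alpha_i .
$$
It still has the form $Y+\Sigma$ with $Y$ convex, so Proposition~\ref{nerve} applies to it.

\begin{lem}
\begin{enumerate}[{\rm(i)}]
\item We have $Z^-\cap P^+=F$.
\item If $x\in P_\br\setminus Z^-$, then $x+\alpha_i\notin Z^-$ for all $i\in I$.
\item If $x\in P_\br\setminus Z^-$ and $x(h_i)\le2d_i$, then $x-\alpha_i\notin Z^-$.
\end{enumerate}
\end{lem}

\begin{proof}
For dominant $z\in P_\br$, the polytope $\conv(Wz)$ is contained in $z-\sum_i\br_+\alpha_i$ and contains all dominant points of that set. Since $Z$ is convex and $W$-invariant, (i) follows. Part (ii) holds by definition.

To prove (iii), suppose that $x-\alpha_i\in Z^-$. Since $C+\Sigma$ is $W$-invariant, we can write
$$
x-\alpha_i=c+\kappa-\sum_{j\in I}a_j\alpha_j
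$$
with $c\in C+\Sigma$ dominant and all $a_j\ge0$. Evaluating at $h_i$ gives
$$
2d_i-2\ge(x-\alpha_i)(h_i)\ge2d_i-2a_i .
$$
Thus $a_i\ge1$, and so $x\in Z^-$, which is a contradiction.
\end{proof}

\subsection{}\label{para}
Fix $\mu\in F$ and put $J=J(\mu,Z^-)$. Let
$$
I_\mu=\{i\in I:\mu(h_i)<d_i\}.
$$
Denote by $B_\mu\supset B$ the parabolic subgroup whose Levi factor $L\supset T$ has the simple roots $\alpha_i$, $i\in I_\mu$.

\begin{lem}
The ideal $J$ is stable under $B_\mu$.
\end{lem}

\begin{proof}
It suffices to show that the generating subspace $\bigoplus_{\mu+\gamma\notin Z^-}E_\gamma$ is stable. It is stable under $B$ by Lemma~\ref{zminus}(ii). If $i\in I_\mu$ and $\gamma$ is a weight of $E$, then $(\mu+\gamma)(h_i)<2d_i$ by \eqref{bound}. By Lemma~\ref{zminus}(iii), the subspace is also stable under $\lie g_{-\alpha_i}$.
\end{proof}

\subsection{}\label{bott}
For a finite dimensional $B$-module $M$ put
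$$
\cI_k(M)=H^k(G/B,\,G\times_BM^*)^*.
$$
The functor $\cI_0$ is left adjoint to restriction from $G$ to $B$, and a short exact sequence of $B$-modules gives a long exact sequence of the $\cI_k$. We use two standard facts (\cite{Bott}; see also \cite[I.4, II.5]{Jan}). First, for a finite dimensional $G$-module $U$ there is the natural tensor identity
\begin{equation}\label{tensor}
\cI_k(U\otimes M)\cong U\otimes\cI_k(M).
\end{equation}
Secondly, by Bott's theorem, $\cI_k(\bc_\nu)=V(w(\nu+\rho)-\rho)$ if there is $w\in W$ of length $k$ with $w(\nu+\rho)-\rho\in P^+$, and $\cI_k(\bc_\nu)=0$ otherwise.

\begin{lem}
\begin{enumerate}[{\rm(i)}]
\item If no weight of the $B$-module $M$ lies in $Z^-$, then no $\cI_k(M)$ has a constituent in $F$.
\item Let $M$ be a subquotient of the $B_\mu$-module $E$. Then $\cI_k(M\otimes\bc_\mu)=0$ for $k>0$, and every constituent of $\cI_0(M\otimes\bc_\mu)$ has the form $\mu+\gamma$ with $\gamma$ a weight of $M$.
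\end{enumerate}
\end{lem}

\begin{proof}
For (i), the long exact sequence reduces us to $M=\bc_\nu$. If $w(\nu+\rho)$ is dominant, then $w(\nu+\rho)-\rho\in\nu+\sum_i\bz_+\alpha_i$. This weight is not in $Z^-$ by Lemma~\ref{zminus}(ii).

For (ii), let $V_L(\nu)$ denote the simple $B_\mu$-module with $L$-dominant highest weight $\nu$. Apply the tensor identity and Bott's theorem on the fibres of $G/B\to G/B_\mu$. The Leray spectral sequence then gives
$$
\cI_k(M\otimes\bc_\mu)=H^k\big(G/B_\mu,\,G\times_{B_\mu}(M\otimes V_L(\mu))^*\big)^*,
$$
and likewise $\cI_k(\bc_\nu)=H^k(G/B_\mu,\,G\times_{B_\mu}V_L(\nu)^*)^*$. Every composition factor of $M\otimes V_L(\mu)$ is of the form $V_L(\nu)$, where $\nu=\mu+\gamma$ is $L$-dominant and $\gamma$ is a weight of $M$. For $i\notin I_\mu$ we have $\nu(h_i)\ge\mu(h_i)-d_i\ge0$ by \eqref{bound}. Hence $\nu\in P^+$, and this factor contributes $V(\nu)$ in degree $0$ and nothing in positive degrees.
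\end{proof}

\subsection{}\label{key}
If $M$ is a $B$-equivariant $E$-module, then the $B$-homomorphism $E\otimes M\to M$ together with \eqref{tensor} makes $\cI_0(M)$ an object of $\cE$. In particular, $\cI_0(E\otimes\bc_\mu)=P(\mu)$.

\begin{prop}
For all $k\ge0$, the $G$-module $\Tor_kN(\mu)$ has no constituent in $F$. Moreover, $\bar P(\mu)\cong\cI_0((E/J)\otimes\bc_\mu)$.
\end{prop}

\begin{proof}
Put $N=\cI_0(J\otimes\bc_\mu)$ and $\bar P=\cI_0((E/J)\otimes\bc_\mu)$. By Lemmas~\ref{para} and~\ref{bott}(ii), there is an exact sequence
$$
0\to N\to P(\mu)\to\bar P\to0
$$
in $\cE$. Every constituent of $\bar P$ is a dominant weight $\mu+\beta_A$ with $A\in K(\mu,Z^-)$. So it lies in $Z^-\cap P^+=F$, that is, $\bar P\in\cE(F)$.

Consider the complex \eqref{cartan} for the $B$-equivariant module $J\otimes\bc_\mu$. By \eqref{tensor} and Lemma~\ref{bott}(ii), its terms $S^qX\otimes J\otimes\bc_\mu$ are annihilated by $\cI_p$ for all $p>0$. Applying $\cI_0$ to it gives the complex \eqref{cartan} for $N$. Hence the hyperhomology spectral sequence takes the form
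$$
\cI_p\big((\Tor_qJ)\otimes\bc_\mu\big)\Longrightarrow\Tor_{p+q}N .
$$
By Proposition~\ref{nerve}, applied to $Z^-$, no weight of $(\Tor_qJ)\otimes\bc_\mu$ lies in $Z^-$. Lemma~\ref{bott}(i) now shows that no $\Tor_kN$ has a constituent in $F$.

For $k=0$ this means that $N$ is generated by isotypic components of types outside $F$, so $N\subset N(\mu)$. The opposite inclusion holds because $\bar P\in\cE(F)$.
\end{proof}

The proof also gives the graded Cartan matrix of $\be(F)$, and hence the terms of the Koszul resolutions over $\bs(F)$. Let $\chi(\nu)=\sum_k(-1)^k\ch\cI_k(\bc_\nu)$ be given by Weyl's character formula. Then
\begin{equation}\label{betti}
\ch\bar P(\mu)[k]=\sum_{A\in K(\mu,Z^-),\ |A|=k}\chi(\mu+\beta_A).
\end{equation}

\subsection{}\label{disc}
\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $G$ be arbitrary. An element of $N_G(T)$ which normalises $B$ permutes the $h_i$ and preserves the numbers $d_i$, hence fixes $\kappa$. So the polytopes $\Pi$ and $\Sigma$ are the same for $G$ and $G^\circ$, and $F^\circ=Z\cap P^+$ is admissible for $G^\circ$. The $G^\circ$-constituents of a simple $G$-module $V(\lambda)$ are conjugate under $W$. Therefore all of them lie in $F^\circ$ if $\lambda\in F$, and none of them does otherwise.

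Let $\lambda\in F$ and let $\mu\in F^\circ$ be a $G^\circ$-constituent of $V(\lambda)$. Induce the exact sequence of \ref{key} from $G^\circ$ to $G$ to get
$$
0\to\Ind N(\mu)\to E\otimes\Ind V(\mu)\to\Ind\bar P(\mu)\to0 .
$$
The last term lies in $\cE(F)$, and $\Tor_k\Ind N(\mu)=\Ind\Tor_kN(\mu)$ has no constituent in $F$. As in \ref{key}, it follows that $\Ind N(\mu)=N(E\otimes\Ind V(\mu))$. Since $V(\lambda)$ is a direct summand of $\Ind V(\mu)$, the module $N(\lambda)$ is a direct summand of $\Ind N(\mu)$. Thus condition (c) of Proposition~\ref{crit} holds.

Consequently $\bs(F)$ is Koszul. It is therefore quadratic, which gives the presentation in (i). Its global dimension is the top degree of $\be(F)$, which is at most $n$. If all weights of some $V(\lambda)$ lie in $C+\Pi$, then all weights of $E\otimes V(\lambda)$ lie in $Z$. In that case $\bar P(\lambda)=P(\lambda)$ and the top degree equals $n$. This applies to $\lambda=0$ when $0\in C$.
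\end{proof}

\section{Applications}\label{AP}

\subsection{}
\begin{proof}[Proof of Corollary~\ref{ncr}]
Let $F$ be the admissible set defined by any $C$ containing $0$, and take $A=\bs(F)$ and $e=1_0$. Modules of covariants are finitely generated over $R$, so the first assertion follows from Theorem~\ref{thm1}. If $X$ is generic, then taking invariants is an equivalence from the category of $G$-equivariant reflexive $\bc[X]$-modules to the category of reflexive $R$-modules \cite{SVdB}. Hence $A=\End_R((\bv_F\otimes\bc[X])^G)$, and the summand of this module corresponding to $0\in F$ is $R$.
\end{proof}

\begin{ex}
Let $G=SL_2$, let $X$ be the space of binary forms $f$ of degree $m$, and put $d=\lfloor(m+1)^2/4\rfloor$. Then $\Sigma=[-d,d]$ and $\Pi=[-2d,2d]$, so $\{0,1,\dots,r\}$ is admissible for all $r\ge3d$. The arrows of the quiver are the transvectants with $f$. Thus every covariant of order at most $r$, whatever its degree, is a linear combination of iterated transvectants
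$$
(\cdots((f,f)_{k_1},f)_{k_2},\dots,f)_{k_s}
$$
in which all intermediate orders are at most $r$. All linear relations between these expressions follow from the relations between two consecutive transvections which stay within the same bound.
\end{ex}

\subsection{}
\begin{proof}[Proof of Corollary~\ref{adj}]
For $X=\lie g$ we have $\Sigma=\conv(W(2\rho))$. By assumption $\lambda-\kappa-2\rho$ is dominant. If $C$ is the convex hull of its orbit, then $C+\Pi+\Sigma=\conv(W\lambda)$, so the set $F=P^+\cap\conv(W\lambda)$ is admissible. The centre of $G$ acts trivially on $X$. Hence $\bs(F)$ and $\be(F)$ are direct products indexed by the central characters, and $\bs(\le\!\lambda)$ is one of the factors of $\bs(F)$. It is therefore Koszul. Since $\bar P(\lambda-2\rho)=P(\lambda-2\rho)$, its global dimension is $\dim\lie g$.

In the simply laced case there is one root $\alpha$ with $\alpha(h_i)=2$ and there are $2h-4$ roots with $\alpha(h_i)=1$. So $d_i=2h-2$.
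\end{proof}

\subsection{}
\begin{proof}[Proof of Corollary~\ref{filt}]
In both cases $\bh(F)$ is filtered and $\gr\bh(F)\cong\bs(F)$. In case (a) this follows from the exactness of taking invariants. In case (b) one uses in addition the PBW theorem and the identification $\bh(F)=\Hom_G(\bv_F,U(\lie a)\otimes_{U(\lie g)}\bv_F)$.

Lift each arrow $\lambda\leftarrow\mu$ to an element of $1_\lambda\bh(F)1_\mu$ of filtered degree one. By Theorem~\ref{thm1}, the resulting homomorphism $\bc\Delta(F)\to\bh(F)$ is surjective on every term of the filtration. Hence each element of a basis of $\mathfrak R(F)$ is the leading term of an element of the kernel. Let $A$ be the quotient of $\bc\Delta(F)$ by these elements. The composite of the surjections $\bs(F)\to\gr A\to\gr\bh(F)$ is an isomorphism, so $A\cong\bh(F)$. Finally, the global dimension of a $\bz_+$-filtered algebra does not exceed that of its associated graded algebra \cite[7.6.18]{MR}.
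\end{proof}

\subsection{}\label{bar}
It remains to prove Theorem~\ref{thm2}. For $M\in\cM$ let $M^c$ be the sum of the isotypic components of $M$ of types outside $F$, and put
$$
\Phi M=U(\lie a)\otimes_{U(\lie g)}M^c,\qquad P_{\lie a}(\lambda)=U(\lie a)\otimes_{U(\lie g)}V(\lambda).
$$
These are finite dimensional projective objects of $\cM$, and $\Hom_\cM(\Phi M,M')=0$ for all $M'\in\cM(F)$.

The functor $M\mapsto M^c$ is right adjoint to induction from $G$-modules without constituents in $F$. So $\Phi$ is an exact comonad, and we have its standard complex
\begin{equation}\label{std}
\cdots\to\Phi^3M\to\Phi^2M\to\Phi M\to M\to0,
\end{equation}
with $M$ placed in degree $0$. This complex is contractible if $M$ is induced from a $G$-module without constituents in $F$ \cite[\S8.6]{Wei}.

\begin{lem}
Let $F$ be admissible and let $\lambda\in F$. For $M=P_{\lie a}(\lambda)$ the complex \eqref{std} is exact in positive degrees. Its homology $\bar P_{\lie a}(\lambda)$ in degree $0$, with the filtration induced by the PBW filtration, satisfies $\gr\bar P_{\lie a}(\lambda)\cong\bar P(\lambda)$.
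\end{lem}

\begin{proof}
Suppose first that the bracket on $X$ is zero, so that $\cM=\cE$. By \ref{disc}, the minimal projective resolution of $N(\lambda)$ consists of modules induced from $G$-modules without constituents in $F$. Apply \eqref{std} to this resolution. Since $\Phi$ is exact, the resulting double complex shows that \eqref{std} is exact for $M=N(\lambda)$. Now $\Phi\bar P(\lambda)=0$, so $\Phi^kN(\lambda)=\Phi^kP(\lambda)$ for all $k\ge1$. The lemma follows in this case.

In general, filter $U(\lie a)$ by giving $\lie g$ degree $0$ and $X$ degree $1$. Then \eqref{std} for $P_{\lie a}(\lambda)$ becomes a complex of finite dimensional filtered $G$-modules. By the PBW theorem, the associated graded complex is the one just considered. Its homology is concentrated in degree $0$, which implies both assertions.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm2}]
The module $\bar P_{\lie a}(\lambda)$ is the largest quotient of $P_{\lie a}(\lambda)$ in $\cM(F)$. It represents the exact functor $\Hom_G(V(\lambda),-)$ on that category. Hence $\bar P_{\lie a}=\bigoplus_{\lambda\in F}\bar P_{\lie a}(\lambda)$ is a projective generator of $\cM(F)$.

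Lemma~\ref{bar} provides a projective resolution of $\bar P_{\lie a}$ in $\cM$ whose terms of positive degree admit no non-zero homomorphisms to objects of $\cM(F)$. Therefore $\Ext^k_\cM(\bar P_{\lie a},M')=0$ for all $k>0$ and $M'\in\cM(F)$. So projective resolutions in $\cM(F)$ compute $\Ext^\bullet_\cM(-,M')$, which proves (i).

The algebra $\End_\cM(\bar P_{\lie a})^{op}$ has the underlying space $\Hom_G(\bv_F,\bar P_{\lie a})$ and inherits a multiplicative filtration from $\bar P_{\lie a}$. By Lemma~\ref{bar}, the associated graded algebra is $\be(F)$. Part (ii) now follows from Proposition~\ref{crit}.
\end{proof}

\section*{List of notations}
\begin{center}
\begin{tabular}{llllll}
$P$, $P^+$, $W$, $\alpha_i$, $h_i$, $\varpi_i$ & \ref{not} & $\widehat G$, $V(\lambda)$ & \ref{not} & $X$, $n$, $\bv_F$, $\bs(F)$ & \ref{alg}\\
$\Delta(F)$, $\mathfrak R(F)$ & \ref{alg} & $\beta_j$, $d_i$, $\kappa$, $\Sigma$, $\Pi$ & \ref{adm} & $\bh(F)$ & \ref{filt}\\
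$\cM$, $\cM(F)$ & \ref{super} & $E$, $\cE$, $P(\lambda)$, $\Tor_k$ & \ref{catE} & $\cE(F)$, $\be(F)$ & \ref{trunc}\\
$N(\lambda)$, $\bar P(\lambda)$ & \ref{trunc} & $K(\mu,Z)$, $J(\mu,Z)$ & \ref{mono} & $Z^-$ & \ref{zminus}\\
$I_\mu$, $B_\mu$ & \ref{para} & $\cI_k$ & \ref{bott} & $\Phi$, $P_{\lie a}(\lambda)$ & \ref{bar}
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{AHH} A.~Aramova, J.~Herzog and T.~Hibi, \emph{Gotzmann theorems for exterior algebras and combinatorics}, J. Algebra \textbf{191} (1997), 174--211.

\bibitem{APT} M.~Auslander, M.~I. Platzeck and G.~Todorov, \emph{Homological theory of idempotent ideals}, Trans. Amer. Math. Soc. \textbf{332} (1992), 667--692.

\bibitem{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

\bibitem{BF} R.~Bezrukavnikov and M.~Finkelberg, \emph{Equivariant Satake category and Kostant--Whittaker reduction}, Mosc. Math. J. \textbf{8} (2008), 39--72.

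\bibitem{Bj} A.~Bj\"orner, \emph{Topological methods}, Handbook of combinatorics, Elsevier, Amsterdam, 1995, pp.~1819--1872.

\bibitem{Bott} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. (2) \textbf{66} (1957), 203--248.

\bibitem{CG} V.~Chari and J.~Greenstein, \emph{Current algebras, highest weight categories and quivers}, Adv. Math. \textbf{216} (2007), 811--840.

\bibitem{CG1} V.~Chari and J.~Greenstein, \emph{A family of Koszul algebras arising from finite-dimensional representations of simple Lie algebras}, Adv. Math. \textbf{220} (2009), 1193--1221.

\bibitem{CKR} V.~Chari, A.~Khare and T.~Ridenour, \emph{Faces of polytopes and Koszul algebras}, J. Pure Appl. Algebra \textbf{216} (2012), 1611--1625.

\bibitem{Don} S.~Donkin, \emph{On Schur algebras and related algebras, I}, J. Algebra \textbf{104} (1986), 310--328.

\bibitem{FMS} E.~Faber, G.~Muller and K.~E. Smith, \emph{Non-commutative resolutions of toric varieties}, Adv. Math. \textbf{351} (2019), 236--274.

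\bibitem{Gr} J.~Greenstein, \emph{Quivers with relations arising from Koszul algebras of $\lie g$-invariants}, J. Algebra \textbf{322} (2009), 4430--4478.

\bibitem{Jan} J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., Providence, RI, 2003.

\bibitem{MR} J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian rings}, revised ed., Amer. Math. Soc., Providence, RI, 2001.

\bibitem{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{SVdB} \v S.~\v Spenko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017), 3--67.

\bibitem{Wei} C.~A. Weibel, \emph{An introduction to homological algebra}, Cambridge Univ. Press, Cambridge, 1994.

\end{thebibliography}

\end{document}
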